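\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oB}{{\overline{B}}}
\newcommand{\oH}{{\overline{\sH}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Weight one without toroidal models]{Weight one vanishing needs no
toroidal compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esnault and Viehweg that the Deligne
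extension of a polarized variation of Hodge structures of weight one has
trivial Chern classes in the rational Chow ring. It uses neither toroidal
compactifications nor the Riemann-Roch theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $a:A\to B$ be a polarized abelian scheme of relative dimension $g$ over
a smooth complex variety. The local system $R^1a_*\Z$ carries a polarized
variation of Hodge structures of weight one, and every such variation is
obtained in this way (\cite{D2}, 4.4.3). Here, as in \cite{EV}, variations
of weight one are integral and of type $(1,0)+(0,1)$. The associated bundle
$\sH^1$ is flat, so its Chern classes are zero in rational cohomology.

Whether they are zero in the rational Chow ring is a finer question.
Mumford (\cite{Mu}) settled it for families of stable curves, boundary
included, and van der Geer (\cite{vdG}) for abelian schemes, away from the
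boundary. Moonen (\cite{Mo}) observed that the latter result also follows
from the theory of the Fourier transform. The general statement is due to
Esnault and Viehweg, and our purpose is to give a simpler proof of it.

\begin{thm}[\cite{EV}, Theorem 1.1]\label{main}
Let $\oB$ be a smooth complete complex variety, $T\subset\oB$ a normal
crossings divisor, and $\sH^1$ a polarized variation of pure Hodge
structures of weight one on $B=\oB\setminus T$. Assume that the local
monodromies around $T$ are unipotent. Then the Deligne extension $\oH^1$
with nilpotent residues satisfies
$$\ch(\oH^1)\in CH^0(\oB)\otimes\Q.$$
\end{thm}

The proof in \cite{EV} takes place on a toroidal compactification of the
universal abelian variety, constructed by Faltings and Chai (\cite{FC}).
The fixed points of the involution $(-1)$ are read off from the cone
decompositions, and a logarithmic Riemann-Roch theorem is proved and applied
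to this family and to its Kummer family. Iyer and Simpson (\cite{IS})
extended the logarithmic theorem to arbitrary families by means of parabolic
bundles. The work closest to ours is that of Maillot and R\"ossler
(\cite{MR}). They reprove Theorem \ref{main} with a relative Lefschetz fixed
point formula, and bound the orders of the classes as well. For abelian
schemes without degeneration, the use of this formula for $(-1)$ appears in
K\"ohler's article \cite{Koe}. The argument of \cite{MR} still requires the
toroidal compactification, together with the knowledge of its fixed points.

We keep the involution and the numerical argument of \cite{EV}
(Lemma \ref{roots}), and the fixed point formula of \cite{Koe}, \cite{MR}.
The simplification lies in the geometry. Take \emph{any} equivariant
compactification of the semi-abelian extension of $A$, normalize it in the
multiplication by $2$, and resolve the singularities. The result need not be
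flat over the base, and we know nothing about its degenerate fibres.
Nevertheless the fixed locus of $(-1)$ is just a union of $4^g$ disjoint
sections (Theorem \ref{model}). The reason is that $\det(1+M)=4^g$ for a
unipotent matrix $M$ of size $2g$. For such a fixed locus, the fixed point
formula has a proof of a few lines (Proposition \ref{lef}). Its part of
codimension one identifies the conormal bundle of the sections with the
Hodge bundle, and the remaining parts give the theorem.

Besides resolution of singularities and the basic properties of Deligne
extensions and N\'eron models, we quote three general theorems: Gabber's
lemma, Raynaud's quasi-projectivity theorem, and Koll\'ar's description of
$R^jf_*\sO_X$. They are stated where they are needed. The last one holds for
arbitrary families, and stands in for the computation of direct images which
\cite{EV} quotes from \cite{FC}. None of the three concerns Chern classes or
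fixed points, and none depends on a toroidal compactification of the moduli
space.

\section{A computation with Chern roots}

Let $K(S)$ be the Grothendieck ring of vector bundles on a smooth variety
$S$. For a bundle $V$ we write $\lambda(V)=\sum_j[\wedge^jV]\in K(S)$. The
following is a variant of \cite{EV}, Lemma 2.1.

\begin{lem}\label{roots}
Let $\E$ and $\omega$ be bundles of rank $g$ with
$\lambda(\omega)\cdot\lambda(\E^\vee)=4^g$ in $K(S)\otimes\Q$. Then, in
$CH^\bullet(S)\otimes\Q$,
$$c_1(\omega)=c_1(\E)\quad\text{and}\quad
\ch_{2k}(\omega)+\ch_{2k}(\E)=0\ \text{ for }k\ge1.$$
\end{lem}

\begin{proof}
If $V$ has Chern roots $x_1,\ldots,x_g$, then
$$\ch\lambda(V)=\prod_i(1+e^{x_i})=2^ge^{c_1(V)/2}\prod_i\cosh(x_i/2).$$
Write $\log\cosh(x/2)=\sum_{k\ge1}b_kx^{2k}/(2k)!$. Applying $\ch$ to the
hypothesis, dividing by $4^g$ and taking logarithms, we find
$$\tfrac12\big(c_1(\omega)-c_1(\E)\big)+
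\sum_{k\ge1}b_k\big(\ch_{2k}(\omega)+\ch_{2k}(\E)\big)=0.$$
So it is enough to see that no $b_k$ is zero. The derivative of $\log\cosh x$
is $-i\tan(ix)$. In the expansion $\tan x=\sum_{k\ge1}t_kx^{2k-1}$ all $t_k$
are positive, because $\tan'=1+\tan^2$ gives $t_1=1$ and
$(2k-1)t_k=\sum_{0<l<k}t_lt_{k-l}$ for $k\ge2$.
\end{proof}

\section{The fixed points of $(-1)$ on a compactified family}\label{geom}

In this section $S$ is a smooth connected complex projective variety, and
$U\subset S$ is the complement of a simple normal crossings divisor. We are
given a semi-abelian scheme $G\to S$ of relative dimension $g\ge1$, that is,
a smooth separated commutative group scheme whose fibres are extensions of
abelian varieties by tori. We denote by $e$ its zero section and set
$\omega=e^*\Omega^1_{G/S}$. We assume that $A=G|_U$ is an abelian scheme
with unipotent local monodromies around $S\setminus U$, and that the group
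scheme $A[2]$ is constant.

We use two classical facts.
\begin{itemize}
\item[(a)] A semi-abelian scheme over a normal variety, with abelian generic
fibre, is quasi-projective over it (\cite{Ra}, XI.1.13).
\item[(b)] Let $R$ be a discrete valuation ring with fraction field $L$, and
$G'$ a semi-abelian scheme over $R$ with abelian generic fibre. Then $G'$ is
the identity component of the N\'eron model of $G'_L$ (\cite{BLR}, 7.4,
Proposition 3). In particular $G'(R)$ has finite index in $G'(L)$.
\end{itemize}
Note also that for $m\ge1$ the multiplication $[m]:G\to G$ is \'etale, since
it is invertible on Lie algebras, and surjective, since the fibres are
connected.

\begin{thm}\label{model}
There are a smooth projective variety $X$, a morphism $f:X\to S$ and an
involution $\iota$ of $X$ over $S$ such that:
\begin{itemize}
\item[1.] $f^{-1}(U)=A$, and $\iota$ restricts to $(-1)$ on $A$.
\item[2.] The $4^g$ sections of $A[2]$ extend to disjoint sections of $f$,
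each with conormal bundle $\omega$.
\item[3.] The union $F$ of these sections is the fixed locus of $\iota$.
\end{itemize}
\end{thm}

\begin{proof}
By (a), $G$ is an open subset of a projective variety $Z_0$. Embed $G$ in
$Z_0\times Z_0\times S$ by sending $y\in G_s$ to $(y,-y,s)$, and let $Z$ be
the closure. Then $G$ is open in $Z$, and the exchange of the first two
factors extends $(-1)$. As $A$ is proper over $U$, we have $Z|_U=A$.

The morphism $[2]:A\to A$ is a Galois covering, whose group $\Gamma$
consists of the translations by the sections of $A[2]$. Let $\pi:X'\to Z$ be
the normalization of $Z$ in this covering. Thus $X'$ is projective,
$X'|_U=A$ and $\pi|_A=[2]$. The action of $\Gamma$ extends to $X'$, and so
does that of $(-1)$, because it commutes with $[2]$.

Set $W=\pi^{-1}(G)$. Since $G$ is normal, $[2]:G\to G$ factors through a
morphism $j:G\to W$ which is the identity on $A$. It is birational and
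quasi-finite, hence an open immersion by Zariski's main theorem. Its image
meets every fibre of $W\to G$, as $[2]$ is surjective, and $\Gamma$ is
transitive on these fibres, as $G$ is normal. So the $\Gamma$-translates of
$j(G)$ cover $W$. Consequently $W\to G$ is finite and \'etale, and $W$ is
smooth.

It follows that $F=\pi^{-1}(e(S))$ is finite and \'etale over $S$, and that
its conormal bundle is the pullback of $\omega$. Over $U$ it is the trivial
covering $A[2]$. Hence it is a disjoint union of $4^g$ sections, which are
pointwise fixed by $(-1)$.

Let $X\to X'$ be a projective resolution of singularities to which $(-1)$
lifts as an involution $\iota$, and which is an isomorphism over the smooth
locus (\cite{Ko2}, 3.36 and 3.4.1). In particular $W$ is unchanged. We write
again $\pi$ for the morphism $X\to Z$. Then 1.\ and 2.\ hold, and 3.\ is a
consequence of the following claim.
\end{proof}

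\begin{claim}\label{fix}
If $x\in X(\C)$ is fixed by $\iota$ and $s=f(x)$, then $\pi(x)=e(s)$.
\end{claim}

\begin{proof}
Choose a polydisc centred at $x$, with coordinates $z_i$ such that
$\iota^*z_i=(-1)^{d_i}z_i$, where $d_i\in\{1,2\}$, and a point $(c_i)$ of
this polydisc which lies in $A$. The arc $P(t)=(c_it^{d_i})$ satisfies
$$P(0)=x,\qquad P(-t)=\iota P(t).$$
Since $P(1)\in A$, we have $P(t)\in A$ for all small $t\ne0$. Moreover
$f\circ P$ is even, so $f(P(t))=b(t^2)$ for an arc $b$ in $S$.

Let $R=\C\{t\}$ be the ring of convergent power series and $L$ its fraction
field. We regard $\operatorname{Spec}R$ as an $S$-scheme by means of
$b(t^2)$. The substitution $\sigma:t\mapsto-t$ acts on the groups
$$G_1\subset G(R)\subset A(L),\qquad
G_1:=\{Q\in G(R)\ ;\ Q(0)=e(s)\},$$
and $P$ is an element of $A(L)$ with $\sigma P=-P$. The group $G_1$ is
uniquely divisible, because every $[m]$ is a local analytic isomorphism at
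$e(s)$.

By (b), $mP\in G(R)$ for some $m\ge1$. As $\sigma$ does not change the value
at $t=0$, the point $2mP=mP-\sigma(mP)$ lies in $G_1$. Let $Q$ be the unique
element of $G_1$ with $2mQ=2mP$. Uniqueness gives $\sigma Q=-Q$. Therefore
$$v=P-Q$$
is a torsion point with $\sigma v=-v$.

Fix a small $t\ne0$ and set $\Lambda=H_1(A_{b(t^2)},\Z)$, so that
$v(t)\in\Lambda\otimes\Q/\Z$. A half circle from $t$ to $-t$ maps to a loop
in $U$ close to $s$. Its monodromy $M$ is a product of commuting unipotent
transformations, hence is unipotent, and
$$Mv(t)=v(-t)=-v(t).$$
The kernel of $1+M$ on $\Lambda\otimes\Q/\Z$ has $\det(1+M)=4^g$ elements.
It contains the $4^g$ points of order dividing $2$, since $M$ fixes them.
So it contains nothing else, and $2v(t)=0$.

We conclude that $\pi(P(t))=2P(t)=2Q(t)$ for all small $t\neq0$. Letting $t$
tend to $0$ gives $\pi(x)=e(s)$.
\end{proof}

\section{A fixed point formula for involutions}

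The next proposition is a special case of the coherent Lefschetz formula
(\cite{BFQ}, \cite{Th}). We include the usual proof by localization, which
is very short in this case.

For a smooth quasi-projective complex variety $Y$ with an involution
$\iota$, let $K^\iota(Y)$ be the Grothendieck group of equivariant coherent
sheaves, or equivalently of equivariant bundles, tensored with $\Q$. Let
$\varepsilon$ be the class of $\sO_Y$ twisted by the sign character. If the
action on $Y$ is trivial, an equivariant sheaf $V$ is the sum of its
eigensheaves $V^+$ and $V^-$, and $\tr V=[V^+]-[V^-]$ defines a ring
homomorphism $K^\iota(Y)\to K(Y)\otimes\Q$ with $\tr\varepsilon=-1$.

\begin{prop}\label{lef}
Let $f:X\to S$ be a morphism of smooth complex projective varieties, and
$\iota$ an involution of $X$ over $S$. Assume that the fixed locus $F$ is
the disjoint union of $r$ sections $s_1,\ldots,s_r$, each with conormal
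bundle $\omega$. Then
$$\lambda(\omega)\cdot\sum_j(-1)^j\tr R^jf_*\sO_X=r\in K(S)\otimes\Q.$$
\end{prop}

\begin{proof}
The element $u=(1-\varepsilon)/2$ is idempotent. The action on
$X\setminus F$ is free, so
$K^\iota(X\setminus F)=K((X\setminus F)/\iota)\otimes\Q$. In this ring $u$
has rank zero, hence is nilpotent, hence is zero. The exact sequence
$$K^\iota(F)\to K^\iota(X)\to K^\iota(X\setminus F)\to0$$
thus provides classes $\alpha_\nu\in K^\iota(S)$ with
\begin{equation}\label{loc}
u=\sum_{\nu=1}^r s_{\nu*}\alpha_\nu\in K^\iota(X).
\end{equation}
The involution acts by $-1$ on the conormal bundle of its fixed locus.
Pulling back (\ref{loc}) by $s_\nu$ and using the self-intersection formula,
we get $u=\alpha_\nu\cdot\sum_j(-\varepsilon)^j[\wedge^j\omega]$ in
$K^\iota(S)$, and therefore
$$1=\tr(\alpha_\nu)\cdot\lambda(\omega).$$
Pushing (\ref{loc}) forward by $f$ and applying $\tr$, we get
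$$\sum_j(-1)^j\tr R^jf_*\sO_X=\sum_{\nu=1}^r\tr(\alpha_\nu).$$
The two identities together give the assertion.
\end{proof}

\section{The Chern character of the Deligne extension}

Let a flat bundle have unipotent local monodromies $\exp N_l$ around the
branches $z_l=0$ of a normal crossings divisor. Its Deligne extension
(\cite{D}, II.5.2) is locally generated by the sections
$\exp(-\frac1{2\pi i}\sum_lN_l\log z_l)\,\gamma$, with $\gamma$ flat and
multivalued. Hence it is compatible with tensor operations and with
pullback, and single-valued flat sections extend to it. For a polarized
variation of Hodge structures, the Hodge filtration extends to a filtration
$F^\bullet$ by subbundles (\cite{Sch}, 4.12). We need two more results.
\begin{itemize}
\item[(c)] (Gabber, see \cite{D3}.) Let $A$ be an abelian scheme over a dense
open subset $B$ of a variety $\oB$. There is a proper surjective morphism
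$p:S\to\oB$ such that the pullback of $A$ to $p^{-1}(B)$ extends to a
semi-abelian scheme over $S$.
\item[(d)] (Koll\'ar, \cite{Ko}, Theorem 2.6; see also \cite{Na},
\cite{FF}.) Let $f:X\to S$ be a surjective morphism of smooth complex
projective varieties, smooth over the complement $U$ of a simple normal
crossings divisor. Assume that $R^jf_*\C|_U$ has unipotent local
monodromies, and let $\oH^j$ be its Deligne extension. Then
$R^jf_*\sO_X\cong\oH^j/F^1\oH^j$. In particular this sheaf is locally free.
\end{itemize}
No condition is imposed in (d) on the fibres over $S\setminus U$.

Consider the situation of Section \ref{geom}. Let $\oH^1$ be the Deligne
extension to $S$ of the first de Rham cohomology $\sH^1$ of $A/U$, and set
$\E=F^1\oH^1$. The polarization extends to a perfect pairing on $\oH^1$, for
which $\E$ is an isotropic subbundle of rank $g$. Hence there is an exact
sequence
\begin{equation}\label{hodge}
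0\to\E\to\oH^1\to\E^\vee\to0.
\end{equation}
Over $U$, both $\E$ and $\omega$ are the bundle of invariant $1$-forms of
$A$. It is known that they agree on $S$ (\cite{FC}, Chapter VI), but we only
need the easy inclusion.

\begin{lem}\label{incl}
The identification $\E|_U=\omega|_U$ extends to a morphism $\E\to\omega$.
\end{lem}

\begin{proof}
By GAGA we may argue analytically near a point $s\in S$. The kernel of
$\exp:\Lie G_s\to G_s$ spans $\Lie G_s$ over $\C$. Otherwise there would be a
non-zero holomorphic homomorphism $G_s\to\C$, and neither tori nor abelian
varieties admit one. Choose a basis of $\Lie G_s$ in this kernel. As the
relative exponential map $\Lie(G/S)\to G$ is a local analytic isomorphism,
the basis extends to a frame $\gamma_1,\ldots,\gamma_g$ of
$\Lie(G/S)=\omega^\vee$ near $s$, with $\exp\gamma_l=e$.

Over $U$, each $\gamma_l$ is a single-valued section of the period lattice,
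hence a flat section of $(\sH^1)^\vee$. It therefore extends to a section of
$(\oH^1)^\vee$. So for a section $\eta$ of $\E$ near $s$, the functions
$\eta(\gamma_l)=\int_{\gamma_l}\eta$ are holomorphic at $s$. This says that
$\eta$ is a section of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\to B$ be the abelian scheme attached to $\sH^1$. We may assume
$g\ge1$. Take $p:S\to\oB$ as in (c). Replace $S$ by the closure of a closed
point of the generic fibre of $p$, and then by its normalization in a finite
extension of its function field over which the $2$-torsion of $A$ is
rational. By Chow's lemma and resolution of singularities, we can further
make $S$ smooth and projective, with $U=p^{-1}(B)$ the complement of a simple
normal crossings divisor. At each step we pull back the semi-abelian scheme.

Now $p$ is generically finite and $p_*p^*=\deg p$, so $p^*$ is injective on
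rational Chow groups. Since $p^*\oH^1$ is the Deligne extension of
$p^*\sH^1$, it suffices to prove the theorem on $S$, that is, in the
situation of Section \ref{geom}.

Let $f:X\to S$ and $\iota$ be given by Theorem \ref{model}. The cohomology
of an abelian variety is the exterior algebra on its $H^1$, so
$\oH^j=\wedge^j\oH^1$. By (d) and (\ref{hodge}),
$$R^jf_*\sO_X\cong\wedge^j(\oH^1/\E)\cong\wedge^j\E^\vee.$$
On this bundle $\iota$ acts by $(-1)^j$, because it does so over $U$.
Proposition \ref{lef} becomes
$$\lambda(\omega)\cdot\lambda(\E^\vee)=4^g\in K(S)\otimes\Q.$$

By Lemma \ref{roots}, $c_1(\omega)=c_1(\E)$ in $CH^1(S)\otimes\Q$. The zero
divisor of the determinant of the morphism $\E\to\omega$ of Lemma \ref{incl}
is thus effective and numerically trivial. As $S$ is projective, it is
empty, and $\E\cong\omega$. The second assertion of Lemma \ref{roots} now
gives $\ch_{2k}(\E)=0$ for $k\ge1$. By (\ref{hodge}),
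$$\ch_n(\oH^1)=(1+(-1)^n)\ch_n(\E)=0\in CH^n(S)\otimes\Q$$
for all $n\ge1$.
\end{proof}

\begin{remark}
The version of Theorem \ref{main} for polarized abelian schemes over any
field of characteristic $0$ (\cite{EV}, Remark 5.1) follows. Indeed, the data
descend to a finitely generated field, which embeds in $\C$, and extension
of the ground field is injective on rational Chow groups. The separate
statement in characteristic $p$ (\cite{EV}, Theorem 5.2) is not treated
here. A short argument using Frobenius is available in that case (see
\cite{Mo}).
\end{remark}

\end{document}
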